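# Critical Susceptible-Infected-Susceptible avalanches in quenched scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the duration statistics of critical Susceptible-Infected-Susceptible (SIS) avalanches on quenched scale-free networks with $N$ nodes, independent edges, degree cutoff $\sqrt N$ and degree exponent $2<\gamma<3$, $\gamma\neq5/2$. We prove that the survival probability obeys a scaling law with a universal scaling function, and we compute its critical point, amplitude and cutoff time. For $\gamma<5/2$ the cutoff grows as $N^{(3-\gamma)/4}$, as seen in earlier simulations. For $\gamma>5/2$, where the problem was open, it grows as $N^{(\gamma-2)/4}$, and a regime of logarithmic decay precedes the $1/t$ law. The proof also covers annealed networks, where it resolves a reported disagreement between Langevin theory and simulations.

## I. Introduction

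At the critical point of an absorbing-state transition, one active seed can start an avalanche of almost any duration. In mean-field systems the probability $S(t)$ that the avalanche is alive at time $t$ decays as $1/t$, up to a cutoff $t_\times$ set by the system size. For SIS dynamics on the complete graph, Dolgoarshinnykh and Lalley [1] proved a diffusion limit on the time scale $\sqrt N$. For the degree-normalized contact process on annealed networks, the cutoff was obtained from a Langevin equation in Ref. [2].

Notarmuzi, Flammini, Castellano and Radicchi [3] studied SIS avalanches for degree distributions $P(k)\sim k^{-\gamma}$ with maximum degree $N^{1/\omega}$. For $2<\gamma<3$ their simulations show an initial exponential drop, a $1/t$ regime and a cutoff $t_\times\sim N^{(\omega+1-\gamma)/2\omega}$. Their Langevin calculation gave a different cutoff. They also expected the measured exponent to fail on very large quenched networks with $\gamma>5/2$, and left that case as an open problem.

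The difficulty comes from hubs. At infection rate $\lambda$, a star with $k$ leaves stays active for a time $\exp[(1+o(1))\lambda^2k]$ when $\lambda$ is small and $\lambda^2k$ is large [4]. Long-lived stars make the threshold vanish [5] and change the behavior of the stationary density at $\gamma=5/2$ [6]. Their effect on the finite-size threshold has been studied by spectral and reinfection arguments [7–10], by rigorous bounds [11] and numerically [12,13]. These works do not give the avalanche statistics inside the critical window.

In this paper we obtain those statistics, with proofs, on both sides of $\gamma=5/2$. The main tool is an order parameter that weights each hub by its remaining infectious time. Three ingredients are borrowed. Hubs were treated as effective long-lived units in Refs. [8,9]. Approximately harmonic functions on stars go back to Pemantle [14]. The limiting diffusion and its self-duality are studied in Refs. [15,16].

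Section II defines the model and Sec. III states the results. Section IV introduces the order parameter, Sec. V treats annealed networks and Sec. VI concludes. The proofs are in the Appendices.

## II. Model definitions

### Spreading dynamics

Node $x$ is infected ($\sigma_x=1$) or susceptible ($\sigma_x=0$). An infected node recovers at rate 1 and infects each susceptible neighbor at rate $\lambda$. The avalanche starts from one seed, drawn uniformly among the nodes of expected degree $k_0$, where $k_0\ge k_{\min}$ is a fixed integer. The survival probability $S(t)$ is averaged over the seed and the dynamics, with the network held fixed.

### Networks

The expected degrees $k_1,\dots,k_N$ are independent samples from $P(k)=c_\gamma k^{-\gamma}$ on the integers $k_{\min}\le k\le K$, with $k_{\min}\geq 3$ fixed and $K=\lfloor\sqrt N\rfloor$. Brackets $\langle\cdot\rangle$ denote averages over this sample, and $M=N\langle k\rangle$. The annealed adjacency matrix is

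$$\bar A_{xy}=k_xk_y/M .$$

In the quenched network, with adjacency matrix $A$, distinct nodes $x,y$ are joined independently with probability $\bar A_{xy}$ [17]. This is the independent-edge version of the configuration model with $\omega=2$ simulated in Ref. [3].

The symbol $\simeq$ means that the ratio of the two sides tends to 1 as $N\to\infty$, in probability with respect to the network.

## III. Summary of the results

### A. Critical point and time scales

Define

$$\phi(z)=\frac{e^z-1}{z},\qquad \tau(k)=\phi(\lambda^2k),\qquad R(\lambda)=\lambda\frac{\langle k^2\tau\rangle}{\langle k\rangle}. \tag{1}$$

Let $\lambda_c$ be the unique solution of $R=1$, that is, the positive root of

$$\langle k\,e^{\lambda_c^2k}\rangle=(1+\lambda_c)\langle k\rangle. \tag{2}$$

At $\lambda=\lambda_c$ set

$$t_h=\frac{\langle k^2\tau^2\rangle}{\langle k^2\tau\rangle},\qquad D=\frac{\langle k^3\tau^2\rangle}{\langle k^2\tau^2\rangle},\qquad t_\times=\frac{\sqrt{N\langle k^2\tau^2\rangle}}{D}. \tag{3}$$

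The time $t_h$ is the duration of one generation of hubs. The leading behavior of these quantities, in the sense of $\simeq$, is as follows.

| | $2<\gamma<5/2$ | $5/2<\gamma<3$ |
|---|---|---|
| $\lambda_c$ | $\langle k\rangle/\langle k^2\rangle$ | $\sqrt{(\gamma-5/2)K^{-1}\ln K}$ |
| $t_h$ | $1$ | $\dfrac{\langle k\rangle}{2c_\gamma}K^{\gamma-5/2}\sqrt{(\gamma-5/2)\ln K}$ |
| $D$ | $\dfrac{3-\gamma}{4-\gamma}K$ | $K$ |
| $t_\times$ | $\dfrac{(4-\gamma)\sqrt{c_\gamma}}{(3-\gamma)^{3/2}}\,N^{(3-\gamma)/4}$ | $\dfrac{\langle k\rangle}{\sqrt{2c_\gamma}}\,N^{(\gamma-2)/4}$ |

A rate $\lambda$, chosen as a function of the expected degrees, lies in the *critical window* if

$$[R(\lambda)-1]\,t_\times/t_h\to b\in\mathbb R. \tag{4}$$

The choice $\lambda=\lambda_c$ gives $b=0$.

### B. Regimes of intermediate and long avalanches

Let $Y$ be the logistic Feller diffusion

$$\dot Y=bY-Y^2+\sqrt{2Y}\,\xi, \tag{5}$$

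with Itô white noise $\xi$ and absorption at zero. For $s>0$ define

$$\mu_b(s)=\lim_{\theta\to\infty}\mathbb E[Y(s)\mid Y(0)=\theta],\qquad \Phi_b(s)=s\,\mu_b(s),$$

and set $\Phi_b(0)=1$. The function $\Phi_b$ is finite and positive, and it decays at least exponentially at large $s$.

**Theorem 1.** *Let $2<\gamma<3$, $\gamma\ne5/2$, and let $\lambda$ satisfy Eq. (4). If $t\ge N^\eta t_h$ for some $\eta>0$ and $t/t_\times\to s\in[0,\infty)$, then on the quenched network*

$$S(t)\simeq\frac{k_0}{D\,t}\,\Phi_b(s). \tag{6}$$

The cutoff therefore scales as

$$t_\times\sim N^{\max\{3-\gamma,\ \gamma-2\}/4}, \tag{7}$$

with no logarithmic factor. Above $\gamma=5/2$ the exponent increases with $\gamma$, whereas the annealed exponent $(3-\gamma)/4$ continues to decrease.

### C. Regime of single-hub avalanches

For $\gamma>5/2$ the time $t_h$ diverges as a power of $N$, and an additional regime appears before the $1/t$ law.

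**Theorem 2.** *Let $5/2<\gamma<3$, let $\lambda$ satisfy Eq. (4), and let $t=t_h^{\alpha}$ with fixed $0<\alpha<1$. Then*

$$S(t)\simeq\frac{k_0\ln t_h}{2(\gamma-2)K\,t_h}\left[\left(\frac{\ln t_h}{\ln t}\right)^{\gamma-2}-1\right]. \tag{8}$$

These avalanches survive because the seed infects a single hub that outlives $t$. Lee, Shim and Noh [18] predicted a density decaying as $(\ln t)^{2-\gamma}$ by assuming independent hubs. Theorem 2 establishes this mechanism at the critical point, with its amplitude and finite-size term.

## IV. Langevin theory for quenched networks

Divide the nodes into a core and a periphery,

$$\mathcal C=\{x:k_x\ge\kappa\},\qquad \mathcal P=\{x:k_x<\kappa\},\qquad \kappa=K^{\gamma-2}e^{\sqrt{\ln N}}.$$

For $x\in\mathcal C$, let $u_x$ be $\lambda$ times the number of its infected peripheral neighbors, and let $\beta_x=\lambda^2k_x$. If the rest of the network is ignored and $\lambda$ is small, the pair $(\sigma_x,u_x)$ has the approximate generator

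$$\mathcal L_0H=(\beta_x\sigma-u)\,\partial_uH+[(1-\sigma)u-\sigma]\,[H(1,u)-H(0,u)]. \tag{9}$$

Since $(z\phi)'=e^z$, the function

$$T_x(\sigma,u)=\int_0^u\phi(\beta_x-z)\,dz+\sigma\,\phi(\beta_x-u) \tag{10}$$

satisfies $\mathcal L_0T_x=-\sigma$ and $T_x(0,0)=0$. It represents the time that $x$ will still spend infected. In particular $T_x(1,0)=\tau(k_x)\equiv\tau_x$.

Put $\tau_*=\tau(K)$, $V=K\tau_*$ and $m^2=N\langle k^2\tau^2\rangle/V^2$. The order parameter is

$$F=\sum_{x\in\mathcal C}f_x,\qquad f_x=a_xT_x(\sigma_x,u_x), \tag{11}$$

with weights $a_x\simeq k_x/V$ constructed in Appendix A.

The following informal picture is a guide to the proof. If $T_x$ is replaced by $\tau_x\sigma_x$ and the mean of $\sigma_x$ is taken proportional to $k_x\tau_x$, one finds

$$\dot F=\frac{R-1}{t_h}F-\frac{D}{Vm^2}F^2+\sqrt{\frac{2D}{V}F}\;\xi. \tag{12}$$

The quadratic term counts transmissions wasted on hubs that are already active. Measuring $F$ in units of $m$ and time in units of $t_\times=mV/D$ gives Eq. (5). Appendix B derives the three coefficients from the exact dynamics, and Appendix C passes from $F$ to $S(t)$.

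## V. Results for annealed networks

On an annealed network, $x$ infects $y$ at rate $\lambda\bar A_{xy}$.

**Theorem 3.** *For $2<\gamma<3$ and $K=\lfloor N^{1/\omega}\rfloor$ with any $\omega\ge2$, Theorem 1 holds on the annealed network with $\tau\equiv1$ in the definitions of $R$, $t_h$, $D$ and $t_\times$. In particular*

$$t_\times=\frac{\sqrt{N\langle k^2\rangle^3}}{\langle k^3\rangle}\sim N^{(\omega+1-\gamma)/2\omega}. \tag{13}$$

This is the exponent measured in Ref. [3]. The Langevin calculation in the arXiv version of that paper reads the cutoff from the second moment of the duration, which scales as $k_0\sqrt{N\langle k^2\rangle}\,(\langle k^2\rangle/\langle k^3\rangle)^2$. However, if $S(t)\approx\bar t/t$ up to $t_\times$, this moment scales as $\bar t\,t_\times$. Dividing by $\bar t=k_0\langle k^2\rangle/\langle k^3\rangle$, which vanishes in heterogeneous networks, gives Eq. (13). The Langevin equation of Ref. [3] therefore agrees with the simulations reported there.

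## VI. Conclusions

Critical SIS avalanches have the same scaling function on the annealed and quenched networks considered here. Quenching changes the scales, through the time $\tau(k)$ for which its neighbors keep a node infected. For $\gamma>5/2$ this produces a new cutoff exponent and a logarithmic regime.

The results also suggest why the simulations of Ref. [3] at $\gamma=2.7$ looked annealed. The amplitude of the $1/t$ law is of order $k_0/K$ on both sides of $5/2$. Moreover, at $N=10^7$ Eq. (A2) gives $\lambda_c^2K\approx1$, so hubs are not yet long-lived. The asymptotic cutoff exponent at this $\gamma$ is $0.175$, against the annealed value $0.075$.

The proofs do not cover $\gamma\ge3$, quenched networks with $\gamma=5/2$ or $\omega>2$, or ensembles with exactly prescribed degrees.

## Appendix A: Properties of the network

Write $g=\gamma-2$, $\hat g=\min(g,1/2)$ and $\beta_*=\lambda^2K$. Positive constants $C,c$ may change from line to line, and $L$ denotes any factor of the form $C(\ln N)^C$. The symbol $\asymp$ means equality up to constant factors, and $\preceq$ means inequality up to a factor $N^{o(1)}$. Vectors defined on $\mathcal C$ or on $\mathcal P$ are extended by zero, and products of vectors are entrywise. Statements about the network hold with probability tending to one.

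### 1. Moments

Split $[k_{\min},K]$ into intervals of relative width $(\ln N)^{-2}$. Each interval containing an integer holds on average at least $N^c$ nodes. By the Chernoff bound, all occupation numbers are $1+o(1)$ times their means. Hence

$$\sum_{k_x\le k}k_x^2\le CMk^{1-g},\qquad \sum_{k_x\ge k}k_x\le CMk^{-g},$$

and, for $i\in\{2,3\}$, $j\in\{1,2\}$ and uniformly in $\beta_*\le\ln N$,

$$\langle k^i\tau^j\rangle\simeq c_\gamma K^{i+1-\gamma}\int_0^1z^{i-\gamma}\phi(\beta_*z)^j\,dz. \tag{A1}$$

The integral tends to $1/(i+1-\gamma)$ as $\beta_*\to0$, and is asymptotic to $\tau_*^j/(j\beta_*)$ as $\beta_*\to\infty$. The equation $R=1$ becomes

$$\sqrt{\beta_*}\int_0^1z^{-g}\phi(\beta_*z)\,dz\simeq\frac{\langle k\rangle}{c_\gamma}K^{g-1/2}. \tag{A2}$$

For $g<1/2$ this gives $\beta_*\to0$. For $g>1/2$ it gives $\tau_*\simeq(\langle k\rangle/c_\gamma)\sqrt{\beta_*}K^{g-1/2}$ and $\beta_*\simeq(g-1/2)\ln K$, and then $t_h\simeq\tau_*/2$. The table in Sec. III follows. In both cases

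$$\begin{gathered}
t_h\asymp\tau_*,\quad D\asymp K,\quad \beta_*=o(\tau_*),\quad \lambda=K^{\hat g-1+o(1)},\quad K^{1-g}/L\le m^2\le CK^{1-g},\\
\lambda V^2/M\simeq t_h/m^2,\quad \lambda\tau_*\asymp m^{-2},\quad cK^g\le\lambda V\le LK^g .
\end{gathered} \tag{A3}$$

Because $R/\lambda$ is increasing, Eq. (4) implies $|\lambda/\lambda_c-1|\le|R-1|\le C/m$. Every $\tau_x$ thus changes by a factor $1+o(1)$ across the window, and these estimates hold throughout it.

### 2. Weights

Let $\varepsilon=1/(m\ln N)$. For $x\in\mathcal C$ let $d_x$ be the number of its peripheral neighbors. For $y\in\mathcal P$ let $p_y=\sum_{x\in\mathcal C}A_{yx}k_x/K$. For a function $\chi(k)$ let $\bar\chi=\langle\chi k^2\tau\rangle/\langle k^2\tau\rangle$.

**Lemma 1.** *There are positive vectors $a$ on $\mathcal C$ and $\pi$ on $\mathcal P$ such that, with $w=a\tau$, the following hold uniformly in $x\in\mathcal C$ and $y\in\mathcal P$.*

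(i) $a_x\simeq k_x/V$ *and* $|\lambda(Aw)_x-Ra_x|\le\varepsilon a_x$.

(ii) $\lambda(A\chi w)_x=[\bar\chi+o(1)]a_x$, *uniformly over monotone $\chi$ with values in $[0,1]$.*

(iii) $\lambda\kappa\sum_{x'\in\mathcal C}A_{xx'}\tau_{x'}\le\varepsilon k_x$ *and* $\tau_x(|\lambda^2d_x-\beta_x|+\lambda^3d_x)\le\varepsilon$.

(iv) $p_y\preceq1$ *and* $\lambda^2\sum_{y'\in\mathcal P}A_{xy'}(p_{y'}-k_x/K)\le\varepsilon a_x$.

(v) $\pi_y\ge\lambda^2(p+Ap)_y+N^{-2}$, $\ \lambda(A\pi)_y\le\pi_y/2$ *and* $\lambda(A\pi)_x\le\varepsilon a_x$.

(vi) *The average of $\lambda Aw$ over the seeds is $\simeq k_0/V$, and that of $\pi$ is at most $N^{-c}/V$.*

(vii) *For all $\mathcal S,\mathcal S'\subset\mathcal C$,*
$$|1_{\mathcal S}^T(A-\bar A)1_{\mathcal S'}|\le \frac{1_{\mathcal S}^T\bar A1_{\mathcal S'}}{\ln N}+L(|\mathcal S|+|\mathcal S'|).$$

*Proof.* Suppose a vector $\nu$ is independent of the entries of row $x$ of $A$ that multiply it. Bernstein's inequality gives, with probability at least $1-N^{-4}$,

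$$|((A-\bar A)\nu)_x|\le L\big[(\bar A\nu^2)_x^{1/2}+\max|\nu|\big]. \tag{A4}$$

For $\nu\ge0$ this implies $(A\nu)_x\le L[(\bar A\nu)_x+\max\nu]$.

Set $\varepsilon_1=\lambda\kappa^{1-g}$. By Eq. (A3), $m\varepsilon_1$ equals $K^{-(1-g)(1/2-g)+o(1)}$ for $g<1/2$ and $K^{-g(g-1/2)+o(1)}$ for $g>1/2$. Hence any quantity $\preceq\varepsilon_1+m^{-2}$ is $o(\varepsilon)$.

*Part (iii).* Convexity gives $\tau(k)\le1+\tau_*k/K$. By Eq. (A4),

$$\lambda\kappa\sum_{x'\in\mathcal C}(A+\bar A)_{xx'}\tau_{x'}\preceq\lambda\kappa k_x(\kappa^{-g}+\tau_*K^{-g})\preceq k_x(\varepsilon_1+m^{-2}). \tag{A5}$$

The second bound follows from $|d_x-k_x|\le L(k_x\kappa^{-g}+\sqrt{k_x})$, $\lambda V\le\kappa$ and $\lambda^2K\le L$.

*Parts (i) and (ii).* On $\mathcal C$ define $v=k\tau$, $a=\lambda Av/V$ and $\zeta=\lambda(A-\bar A)v$. Let $R'=\lambda\sum_{\mathcal C}k_xv_x/M=R-O(\varepsilon_1)$. Then, on $\mathcal C$,

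$$Va=R'k+\zeta,\qquad \lambda Aw=R'a+\lambda A\tau\zeta/V .$$

Equation (A4) gives $|\zeta_x|\le L\sqrt{K^gk_x}=o(k_x)$. It remains to show $\lambda(A\tau\zeta)_x=o(\varepsilon k_x)$. For $x'\ne x$, let $\zeta^{(x)}_{x'}$ be $\zeta_{x'}$ without the term from the pair $\{x,x'\}$, and put $\zeta^{(x)}_x=0$. There are three contributions.

- First, $\lambda(\bar A\tau\zeta)_x=k_x\lambda^2v^T(A-\bar A)v/M$. The factor multiplying $k_x$ has mean $O(\lambda^2m^2V^2/M)$ and standard deviation $O(\lambda V/\sqrt M)$. Both are $O(m^{-2})$, and Chebyshev's inequality applies.
- Second, $\zeta^{(x)}$ is independent of row $x$. Equation (A4) bounds $|\lambda((A-\bar A)\tau\zeta^{(x)})_x|$ by $L\sqrt{\lambda\tau_*K^gk_x}+L\lambda\tau_*K^{(1+g)/2}\le L\sqrt{K^gk_x}/m$. This is $o(\varepsilon k_x)$ because $k_x\ge\kappa$.
- Third, $|\zeta_{x'}-\zeta^{(x)}_{x'}|\le\lambda V\le\kappa$ for $x'\neq x$, so Eq. (A5) controls the remainder. The diagonal term is at most $\lambda\tau_*k_x$.

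For (ii), apply Eq. (A4) to $\chi v$ for the $O(K)$ indicator functions of half-lines. Every monotone $\chi$ is a convex combination of these.

*Part (iv).* Equation (A4) gives $p_y\le L(1+k_yK^{-g})\preceq1$. Markov's inequality gives $\sum_yk_yp_y/M\preceq\kappa^{1-g}K^{-g}\preceq\kappa^{-g}$. Apply Eq. (A4) to the vector $p_{y'}-A_{y'x}k_x/K$, which is independent of row $x$. The expression in (iv) is then $\preceq\lambda^2k_x\kappa^{-g}\preceq\varepsilon_1a_x$. Since $p$ is independent of the edges inside $\mathcal P$, we also get $(Ap)_y\preceq1+k_y\kappa^{-g}$.

*Part (v).* On $\mathcal P$ put $q_y=1+k_y\kappa^{-\hat g}$, so that $\sum_yk_yq_y\le CM\kappa^{1-2\hat g}$. Equation (A4) gives

$$\lambda(Aq)_y\preceq\varepsilon_2q_y,\qquad (Aq)_x\preceq k_x\kappa^{1-2\hat g},\qquad\text{where }\ \varepsilon_2=\lambda\kappa^{1-\hat g}\preceq1/m .$$

Let $A_{\mathcal P}$ be the restriction of $A$ to $\mathcal P$, and define

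$$\pi^0=\lambda^2(p+A_{\mathcal P}p)+N^{-2},\qquad \pi=\sum_{j\ge0}(2\lambda A_{\mathcal P})^j\pi^0 .$$

As $\pi^0\preceq\lambda^2q$, the series converges and $\pi\preceq\lambda^2q$. The first two claims follow from $\pi=\pi^0+2\lambda A_{\mathcal P}\pi$. For the third, $\lambda(A\pi)_x\preceq\lambda^3k_x\kappa^{1-2\hat g}\preceq\varepsilon_2^2a_x$.

*Part (vi).* There are $\asymp N$ seeds. The sum of $Av/V$ over them consists of independent terms in $[0,1]$ and has diverging mean, which proves the first claim. By symmetry of $A$ and Markov's inequality for $q^Tp$,

$$\sum_y\pi_y\le2q^T\pi^0\preceq\lambda\varepsilon_2\,q^Tp+\frac1N\preceq\frac NV\,\varepsilon_2\kappa^{1-2\hat g}+\frac1N .$$

The exponent of $K$ in $\varepsilon_2\kappa^{1-2\hat g}$ is $-1+3g-3g^2$ for $g<1/2$ and $-(1-g)/2$ for $g>1/2$. Both are negative.

*Part (vii).* Apply Bernstein's inequality and a union bound over the at most $N^{|\mathcal S|+|\mathcal S'|}$ pairs of sets of given sizes. ∎

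From now on the network is fixed and has these properties.

## Appendix B: Derivation of the Langevin coefficients

### 1. The exact generator

From $\phi(z)=\int_0^1e^{zz'}dz'$ we have $0\le\phi''\le\phi'\le\phi$. Hence $0\le\partial_uT_x\le\tau_x$, $|\partial_u^2T_x|\le\tau_x$, and

$$T_x(0,u)\le\tau_xu,\qquad \tau_x\sigma\le T_x(\sigma,u)\le\tau_x+\Omega(\beta_x)+u, \tag{B1}$$

where $\Omega(\beta)=\int_0^\beta(\phi-\phi')\,dz$. Since $\phi-\phi'=(e^z-1-z)/z^2$, we have $\Omega(\beta)=o(\phi(\beta))$ both as $\beta\to0$ and as $\beta\to\infty$.

An infection attempt on $x\in\mathcal C$ increases $F$ by $w_x-\ell_x$, where

$$\ell_x=w_x-a_x(1-\sigma_x)\phi(\beta_x-u_x)$$

is the wasted part. It satisfies

$$w_x\sigma_x\le\ell_x\le w_x\le 3/2,\qquad \ell_x\le f_x\le L\ell_x. \tag{B2}$$

The bound $\ell_x\le f_x$ follows from $\phi'\le\phi$. For the last inequality, use $\tau_x-\phi(\beta_x-u)\ge\tau_x(1-e^{-u/2})/2$, Eq. (B1), and $T_x\le L\tau_x$. The latter holds because $\beta_x\le L$, $u\le N$ and $\phi(-z)\le\min(1,1/z)$ for $z>0$.

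With $x,x'$ running over $\mathcal C$, define

$$\begin{gathered}
U=\sum a_x\sigma_x,\qquad \tilde F=\sum w_x\sigma_x,\qquad Q=\sum a_xw_x\sigma_x,\qquad B=\lambda\sum A_{xx'}\ell_x\sigma_{x'},\\
J=\sum a_xu_x,\qquad J^\circ=\sum a_x(1-\sigma_x)u_x,\qquad W=\sum_{y\in\mathcal P}\pi_y\sigma_y,\qquad \mathcal E=\varepsilon U+W.
\end{gathered}$$

A subscript $\chi$ on $F$, $U$ or $B$ inserts a factor $\chi(k_x)\in[0,1]$ in the sum. By Eq. (B1),

$$U\le\tilde F\le F\le2\tau_*U+\tau_*J^\circ+J. \tag{B3}$$

Let $\mathcal L$ be the SIS generator, and $\mathcal L'$ the same generator without infections between core nodes. The variable $u_x$ moves in steps of size $\lambda$. It decreases at rate $u_x/\lambda$ and increases at rate $\sigma_x(\lambda d_x-u_x)+\iota_x$, where

$$0\le\iota_x\le\lambda\sum_{y\in\mathcal P}\sum_{y'\ne x}A_{xy}A_{yy'}\sigma_{y'}$$

and $y'$ runs over all nodes other than $x$. If the first two $u$-derivatives of $H$ are bounded by $C_H$, Taylor's formula gives

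$$\begin{gathered}
\mathcal L'H(\sigma_x,u_x)=\mathcal L_0H+O(C_H\,\mathrm{err}_x),\\
\mathrm{err}_x=(|\lambda^2d_x-\beta_x|+\lambda^3d_x)\sigma_x+\lambda u_x+\lambda\iota_x .
\end{gathered} \tag{B4}$$

Since $w_x\le2k_x/K$, Lemma 1(iii)–(v) yields $\sum_xw_x\,\mathrm{err}_x\le C\mathcal E$. Consequently

$$\mathcal LF_\chi=-U_\chi+\sum_x\sigma_x\lambda(A\chi w)_x-B_\chi+O(\mathcal E), \tag{B5}$$

$$\mathcal LF=(R-1)U-B+O(\mathcal E), \tag{B6}$$

$$\mathcal LW\le-W/2+\varepsilon U,\qquad \mathcal LJ\le\beta_*U-J+C\mathcal E,\qquad \mathcal LU\ge\mathcal L'U=J^\circ-U. \tag{B7}$$

### 2. First moments

Fix a time unit $t_0$. Either $t_0=t_\times$, and we set $\rho=1$, or $N^\eta t_h\le t_0=o(t_\times)$, and we set $\rho=0$. Put $r=Dt_0/V\asymp t_0/\tau_*$. Then $r\ge N^c$ and $r/m\to\rho$.

At time zero, Lemma 1 gives $F_0\equiv\mathbb EF\simeq k_0/V$ and $\mathbb EW=o(F_0)$. Also $J\le2F=o(1)$ for every seed. Write

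$$I[Z]=\frac1{F_0}\,\mathbb E\int_0^{st_0}Z(t)\,dt .$$

All estimates below are uniform for bounded $s$.

Equation (B7) gives $I[\mathcal E]\le o(1)+3\varepsilon I[U]$. In Eq. (B5) choose $\chi=1-\tau/\tau_*$, for which $U_\chi=U-\tilde F/\tau_*$ and $\bar\chi=1-t_h/\tau_*$. Since $F_\chi\ge0$, Lemma 1(ii) gives $I[U]\le C+CI[F]/\tau_*$. Insert this in Eq. (B6) and apply Gronwall's inequality, using $|R-1|\le C/m$ and $t_0\le Cm\tau_*$. The result is

$$\mathbb EF(t)\le CF_0,\qquad I[U]\le Cr,\qquad I[\mathcal E]=o(1),\qquad I[B]\le C. \tag{B8}$$

Equations (B5) and (B7) then give, for monotone $\chi$,

$$\begin{gathered}
I[U_\chi]\le C[\bar\chi+o(1)]r,\qquad I[J^\circ]\le Cr,\qquad I[J]\le C(1+\beta_*r)=o(\tau_*r),\\
\mathbb EW(t)=o(F_0),\qquad \mathbb EJ(t)\le C\tau_*F_0 .
\end{gathered} \tag{B9}$$

Next we show that

$$I[F-\tilde F]=o(\tau_*r). \tag{B10}$$

The nonnegative function $H=\beta_*[1-(1-\sigma)e^{-u}]+1-e^{-u}$ satisfies $\mathcal L_0H\le-ue^{-u}$. It increases by at most $\beta_*$ when the node is infected. Therefore

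$$\mathcal L\sum_xw_xH\le-\sum_xw_xu_xe^{-u_x}+2\beta_*U+C(1+\beta_*)\mathcal E .$$

Initially $\sum w_xH\le C(1+\beta_*)F$, so $I[\sum w_xu_xe^{-u_x}]\le C(1+\beta_*r)=o(\tau_*r)$. Separating the cases $u\le n$ and $u>n$ in Eq. (B1) gives

$$T_x-\tau_x\sigma\le e^n\tau_xue^{-u}+2\tau_*(1-\sigma)u/n+o(\tau_*)\sigma+u .$$

Multiply by $a_x$, sum over $x$ and apply $I$. Letting $N\to\infty$ and then $n\to\infty$ proves Eq. (B10).

### 3. Growth and noise

Let $\Gamma$ be the sum over all transitions of the rate times $(\Delta F)^2$. A flip of $y\in\mathcal P$ has $(\Delta F)^2\le4\lambda^2p_y^2\preceq\pi_y$. By Lemma 1(v), such flips contribute $\preceq\mathcal E$ to $\Gamma$. A flip in the core changes only one $f_x$. Hence $\Gamma$ differs from $\mathcal L\sum f_x^2-2\sum f_x\mathcal Lf_x$ by a term $\preceq\mathcal E$. Moreover

$$\mathcal Lf_x=-a_x\sigma_x+\lambda(w_x-\ell_x)\sum_{x'\in\mathcal C}A_{xx'}\sigma_{x'}+O(w_x\mathrm{err}_x).$$

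Using Eq. (B2) and $a_x\le2/\tau_*$, we obtain

$$\Gamma=2Q+\mathcal L\sum_xf_x^2+Z,\qquad |Z|\le C\frac{F-\tilde F}{\tau_*}+LB+N^{o(1)}\mathcal E. \tag{B11}$$

Thus $I[|Z|]=o(r)$. As $Q\le 2U$ and $\sum f_x^2\le LF$, also $I[\Gamma]\le Cr$.

Let $X=F/r$ and $h=X^je^{-\theta X}$, with $j\in\{0,1\}$ and $\theta>0$ fixed. Let $G$ be $F_\chi$ or $\sum f_x^2$. In any transition all the $f_x$ move in the same direction, so $|\Delta G|\le L|\Delta F|$. Also $0\le G\le LF$ and $|\Delta F|\le2$. The product rule and Taylor's formula give

$$|\mathcal L(hG)-h\mathcal LG|\le L\,(|\mathcal LF|+\Gamma/r).$$

Integrating and using Eq. (B8), we find $|I[h\mathcal LG]|\le L=o(r)$. Equations (B5) and (B11) now imply

$$I[hU_\chi]=\bar\chi I[hU]+o(r),\qquad I[h\Gamma]=2I[hQ]+o(r).$$

Choose $\chi=\tau/\tau_*$, for which $U_\chi=\tilde F/\tau_*$ and $\bar\chi=t_h/\tau_*$. Then choose $\chi=k\tau/V$, for which $U_\chi\simeq Q$ and $\bar\chi\simeq Dt_h/V$. Together with Eq. (B10), this gives

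$$I[hU]=\frac{I[hF]}{t_h}+o(r),\quad I[hQ]=\frac DVI[hF]+o(r),\quad I[h\Gamma]=\frac{2D}VI[hF]+o(r). \tag{B12}$$

### 4. Saturation

Let $\bar B$ be $B$ with $A$ replaced by $\bar A$. Apply Lemma 1(vii) to the set of infected core nodes and to the level sets $\{x:\ell_x>z\}$, and integrate over $z$:

$$|B-\bar B|\le\bar B/\ln N+L\lambda\Big(F+\sum_{\mathcal C}\sigma_x\Big).$$

Here $L\lambda I[F]\le L\lambda\tau_*r\to0$. With $\chi=\kappa/k$, Eq. (B5) and Lemma 1(iii) give $I[U_\chi]\le2$. Hence $L\lambda I[\sum_{\mathcal C}\sigma_x]\le L\lambda V/\kappa\to0$, and so $I[|B-\bar B|]=o(1)$. By Eqs. (A3), (B2) and (B10),

$$\bar B\simeq\frac{t_h}{m^2}UQ',\qquad Q'=\sum_xa_x\ell_x\le\frac{2F}{\tau_*},\qquad I[|Q'-Q|]=o(r).$$

Now take $h=e^{-\theta X}$, so that $hF\le Cr$.

For $\gamma<5/2$ we have $\tau_*\to1$, and Eq. (B10) gives $I[|U-F|]=o(r)$. Therefore $I[hUQ']=I[hFQ]+o(r^2)$.

For $\gamma>5/2$ put $Z=Q'-F/\tau_*$, so that $|Z|\le3F/\tau_*$. With $\chi=1-k/K$ we have $\bar\chi\to0$ and $|Q-\tilde F/\tau_*|\le U_\chi+o(U)$. Equations (B9) and (B10) then give $I[|Z|]=o(r)$. Next let $\chi$ be the indicator of $\tau<\tau_*/n$, for which $\bar\chi\to1/n$ and $U\le nF/\tau_*+U_\chi$. Then

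$$I[hU|Z|]\le\frac{Cr}{\tau_*}\big(nI[|Z|]+I[U_\chi]\big).$$

As $n$ is arbitrary, $I[hUQ']=I[hFU]/\tau_*+o(r^2/\tau_*)$. In this case $1/\tau_*\simeq D/V$.

In both cases, Eq. (B12) with $j=1$ yields

$$I[hB]=\frac{D}{Vm^2}I[hF^2]+o(1). \tag{B13}$$

## Appendix C: The survival probability

### 1. Laplace transform

Define

$$\psi_N(\theta,s)=\frac r{F_0}\,\mathbb E\big[1-e^{-\theta X(st_0)}\big].$$

The jumps of $X$ are at most $2/r$. With $h=e^{-\theta X}$, Dynkin's formula and Eq. (B6) give

$$\psi_N(\theta,s)=\theta+I\Big[h\Big(\theta(R-1)U-\theta B-\frac{\theta^2\Gamma}{2r}\Big)\Big]+o(1).$$

We have $I[hF]=t_0\int_0^s\partial_\theta\psi_N\,ds'$ and $I[hF^2]=-t_0r\int_0^s\partial_\theta^2\psi_N\,ds'$. Equations (B12) and (B13) therefore imply

$$\psi_N=\theta+\int_0^s\big[(\rho b\theta-\theta^2)\,\partial_\theta\psi_N+\rho\theta\,\partial_\theta^2\psi_N\big]ds'+o(1). \tag{C1}$$

The functions $\psi_N$ are analytic in $\operatorname{Re}\theta>0$, and bounded there by $C|\theta|$ because of Eq. (B8). By Eq. (C1) they are asymptotically equicontinuous in $s$. Every subsequence thus has a further subsequence converging locally uniformly, together with its $\theta$-derivatives. The limit $\psi$ solves Eq. (C1) without the error term, and $0\le\psi\le C\theta$.

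For $\rho=0$, the method of characteristics gives $\psi=\theta/(1+\theta s)$.

For $\rho=1$, the operator in Eq. (C1) is the generator of $Y$. Apply Itô's formula to $\psi(Y(s'),s-s')$ until $Y$ leaves $(1/n,n)$. Then let $n\to\infty$, using $\psi\le C\theta$ and $\mathbb E\sup_{s'\le s}Y(s')<\infty$. This gives $\psi(\theta,s)=\mathbb E_\theta Y(s)$. In both cases the limit is unique, so the whole sequence converges.

We also need the stated properties of $\mu_b$. The function $\psi$ increases with $\theta$, because each $\psi_N$ does. The moment $y_2=\mathbb E_\theta Y^2$ obeys

$$\dot y_2\le2by_2-2y_2^{3/2}+2y_2^{1/2},$$

so it is bounded on compact subsets of $s>0$, uniformly in $\theta$. The same is then true of $\psi$ and of $\partial_s\psi=b\psi-y_2$. Hence $\mu_b$ is finite and continuous, and $\mu_b(s)\ge\mathbb E_1Y(s)>0$.

From any starting point, $Y(1)\le2\mu_b(1)$ with probability at least $1/2$. By comparison with the Feller diffusion without the quadratic term, absorption by time 2 then has probability at least $c$. Thus $\mu_b(s+1)\le\mu_b(1)\sup_\theta\mathbb P_\theta(Y(s)>0)\le Ce^{-cs}$.

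### 2. Extinction of small avalanches

**Lemma 2.** *For $C\tau_*\ln N\le t\le c\,m\tau_*$, the probability of surviving a time $t$ from any configuration is at most $C(\tau_*/t)(F+W+J/t)$.*

*Proof.* For $\theta>0$ let $\vartheta=\min(\theta,1)$ and

$$\Psi=\theta\,[F+C_1W+\delta\vartheta\,(J/\tau_*-U)].$$

The quantity $e^{\Psi}\mathcal L(1-e^{-\Psi})$ is the sum over transitions of the rate times $1-e^{-\Delta\Psi}$.

When a core node infects $x\in\mathcal C$, we have $1-e^{-\Delta\Psi}\le1-e^{-\theta w_x}\le\theta(w_x-\vartheta w_x^2/4)$. By Lemma 1(i), and Lemma 1(ii) with $\chi=k\tau/V$, these transitions contribute at most $\theta(R+\varepsilon-c_1\vartheta)U$, with $0<c_1<1$.

The other transitions contribute at most $\mathcal L'\Psi$. We bound this using $\mathcal L'F\le-U+C\mathcal E$, Eq. (B7) and $\beta_*\le\tau_*$. Take $\delta=c_1/4$, then $C_1$ large, then $C_2$ large. For $\theta\ge C_2/m$ we obtain

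$$e^{\Psi}\mathcal L(1-e^{-\Psi})\le-\delta\,\theta\vartheta\,(U+W+J^\circ+J/\tau_*).$$

By Eq. (B3), $\partial_\theta\Psi\le C\tau_*(U+W+J^\circ+J/\tau_*)$. Hence $1-e^{-\Psi}$ is a supermartingale if $\theta$ evolves according to $\dot\theta=c_2\theta\vartheta/\tau_*$ with $c_2$ small.

Start from $\theta=2\tau_*/(c_2t)$, which exceeds $C_2/m$ in the stated range. Then $\theta$ reaches 1 before time $t/2$ and exceeds $N^2$ at time $t$. At that time $\Psi\ge\theta(F/2+W)\ge1$ on every active configuration. The survival probability is therefore at most $\Psi(0)/(1-e^{-1})$. ∎

### 3. Proof of Theorems 1 and 3

Since $X=0$ after extinction, $(r/F_0)S(st_0)\ge\psi_N(\theta,s)$ for every $\theta$.

For an upper bound, apply Lemma 2 to the configuration at time $(s-\delta)t_0$, with $t=\delta t_0$ and $\delta$ small. By Eq. (B9), the terms in $W$ and $J$ contribute $o(F_0/r)$. Since $ze^{-z}\le1-e^{-z}$,

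$$\min(1,CX/\delta)\le\Big(1+\frac C{\delta\theta}\Big)(1-e^{-\theta X}).$$

It follows that

$$\psi(\theta,s)\le\liminf\frac{rS(st_0)}{F_0}\le\limsup\frac{rS(st_0)}{F_0}\le\Big(1+\frac C{\delta\theta}\Big)\psi(\theta,s-\delta).$$

Let $\theta\to\infty$ and then $\delta\to0$, and recall that $F_0/r\simeq k_0/(Dt_0)$. For $\rho=0$, the choice $t_0=t$, $s=1$ gives $S(t)\simeq k_0/(Dt)$. For $\rho=1$ we get $S(st_\times)\simeq k_0\mu_b(s)/(Dt_\times)$. As $S$ is monotone and $\mu_b$ is continuous, Theorem 1 follows. ∎

For Theorem 3, put every node in the core and take $A=\bar A$, $\phi\equiv1$, $\beta_x=u_x=0$, $T_x=\sigma_x$ and $a=w=k/K$. Then Lemma 1(i)–(ii) is immediate, $F=\tilde F=U$ and $B=\bar B$. The terms $W$, $J$ and $\mathrm{err}_x$ are absent, so the rest of Lemma 1 is not needed. Also $F_0=k_0/K$, $D\asymp K$, and $m^2\asymp NK^{1-\gamma}$ is a positive power of $N$. Appendices B and C then apply as in the case $\gamma<5/2$. ∎

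## Appendix D: The logarithmic regime

Fix a small $\delta>0$ and let $\mathcal H_\pm=\{x:k_x>(\alpha\pm\delta)K\}$. On $\mathcal H_+$ we have $\tau_x\ge N^ct$. Outside $\mathcal H_-$ we have $\tau_x\le\tau'\equiv\tau((\alpha-\delta)K)$, where $N^c\le\tau'\le N^{-c}t$.

By the Chernoff bound, the mean number of neighbors of a seed in $\mathcal H_\pm$, and the fraction of seeds having such a neighbor, are both asymptotic to

$$\varpi_\pm=\frac{c_\gamma k_0K^{-g}}{g\langle k\rangle}\big[(\alpha\pm\delta)^{-g}-1\big].$$

*Lower bound.* A seed adjacent to $x\in\mathcal H_+$ infects it with probability at least $\lambda/(1+\lambda)$. By monotonicity of SIS dynamics, we may then keep only the star formed by $x$ and its peripheral neighbors, started from $(\sigma,u)=(1,0)$.

In this star $\iota_x=0$, $\tau_x\mathrm{err}_x=o(\sigma+u)$ and $\mathbb Eu\le2\beta_*$. Equation (B4) gives $\mathbb ET_x(t)\ge\tau_x-C\beta_*t\simeq\tau_x$. Equation (B1) gives $\mathbb ET_x(t)\le[1+o(1)]\tau_x\,\mathbb P(\text{star active at }t)+2\beta_*$. So the star survives with probability $1-o(1)$, and $S(t)\ge[1-o(1)]\lambda\varpi_+$.

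*Upper bound.* Suppress all infections of $\mathcal H_-$, and drop these nodes from the sums $F,U,J,J^\circ$. The original avalanche survives only if this modified process survives or attempts to infect $\mathcal H_-$.

The indicator $\chi$ of the remaining nodes has $\bar\chi\le N^{-c}$. For $\Psi=F+C_1W+(J/\tau'-U)/4$, Eqs. (B5) and (B7) give

$$\mathcal L\Psi\le-\tfrac14(U+W+J^\circ+J/\tau')\le-c\,\Psi/\tau'.$$

The last step uses Eq. (B3) with $\tau'$ in place of $\tau_*$. Since $\Psi\ge N^{-2}$ on active configurations, the modified process survives to time $t$ with probability smaller than any power of $N$. In addition,

$$\mathbb E\int_0^\infty(U+W)\,dt\le4\,\mathbb E\Psi(0)\le N^{-c}/V, \tag{D1}$$

by Lemma 1(vi) and Markov's inequality for the seed average of $\lambda A\chi v$.

Core nodes attempt to infect $\mathcal H_-$ at a total rate $\preceq\lambda K^{-g}\sum_{\mathcal C}k_x\sigma_x\preceq U$, by Eq. (A4). A peripheral node $y$ does so at rate $\lambda\sigma_y(A1_{\mathcal H_-})_y$, and

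$$\mathbb E\int_0^\infty\sigma_y\,dt\le\mathbb P(y\text{ is the seed})+\lambda\sum_{y'}A_{yy'}\,\mathbb E\int_0^\infty\sigma_{y'}\,dt .$$

The first term produces $[1+o(1)]\lambda\varpi_-$ expected attempts. The second produces at most $C\,\mathbb E\int\mathcal E\,dt$, by Lemma 1(iv)–(v), because only $y'\notin\mathcal H_-$ contribute. Since $1/V\le C\lambda K^{-g}$, Eq. (D1) gives $S(t)\le[1+o(1)]\lambda\varpi_-$.

Finally let $\delta\to0$. By Eq. (A2), $c_\gamma\lambda K^{-g}/\langle k\rangle\simeq\beta_*/(K\tau_*)\simeq\ln t_h/(2Kt_h)$, which proves Eq. (8). ∎

## References

[1] R. G. Dolgoarshinnykh and S. P. Lalley, J. Appl. Probab. **43**, 892 (2006).

[2] M. Boguñá, C. Castellano, and R. Pastor-Satorras, Phys. Rev. E **79**, 036110 (2009).

[3] D. Notarmuzi, A. Flammini, C. Castellano, and F. Radicchi, *Critical avalanches of Susceptible-Infected-Susceptible dynamics in finite networks*, arXiv:2301.06939 (2023).

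[4] X. Huang and R. Durrett, *The contact process on periodic trees*, arXiv:1909.10441 (2019).

[5] S. Chatterjee and R. Durrett, Ann. Probab. **37**, 2332 (2009).

[6] T. Mountford, D. Valesin, and Q. Yao, Electron. J. Probab. **18**, no. 103 (2013).

[7] C. Castellano and R. Pastor-Satorras, Phys. Rev. Lett. **105**, 218701 (2010).

[8] M. Boguñá, C. Castellano, and R. Pastor-Satorras, Phys. Rev. Lett. **111**, 068701 (2013).

[9] S. C. Ferreira, R. S. Sander, and R. Pastor-Satorras, Phys. Rev. E **93**, 032314 (2016).

[10] C. Castellano and R. Pastor-Satorras, Phys. Rev. X **10**, 011070 (2020).

[11] X. Huang and R. Durrett, ALEA Lat. Am. J. Probab. Math. Stat. **17**, 159 (2020).

[12] S. C. Ferreira, C. Castellano, and R. Pastor-Satorras, Phys. Rev. E **86**, 041125 (2012).

[13] P. H. Lorenzoni, W. Cota, F. A. Rodrigues, and S. C. Ferreira, *Epidemic spreading on multigraphs*, arXiv:2605.29205 (2026).

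[14] R. Pemantle, Ann. Probab. **20**, 2089 (1992).

[15] A. Lambert, Ann. Appl. Probab. **15**, 1506 (2005).

[16] M. Hutzenthaler and A. Wakolbinger, Ann. Appl. Probab. **17**, 474 (2007).

[17] F. Chung and L. Lu, Ann. Comb. **6**, 125 (2002).

[18] H. K. Lee, P.-S. Shim, and J. D. Noh, Phys. Rev. E **87**, 062812 (2013).
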